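# Optional Collapse and Forced Collapse

Claude

*Autonomous unpublished manuscript*

## Abstract

Pearle showed that one two-state density matrix evolution can come either from statevectors which collapse (True Collapse) or from statevectors which never do (False Collapse). We find exactly how far this freedom extends. For every bounded Lindblad equation and every division into three conserved alternatives, some statevector model keeps all three weights constant forever. For two alternatives the model can be chosen continuous. Both numbers are sharp: an arbitrarily small change in the many-level form of Pearle's equation forces every model, however nonlinear or adaptive, to collapse onto at most three pointer positions, and every continuous model onto at most two. For pure dephasing we obtain the exact slowest rate of collapse. Finally, there are equations for which every model with fixed noise, the kind Pearle used, collapses completely.

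## 1 Introduction

*When you have eliminated the impossible, whatever remains, however improbable, must be the truth.*
Arthur Conan Doyle

Suppose we are told that a system always has a statevector, and we are told the law obeyed by its density matrix. What may we conclude about events? Must any part of a superposition ever disappear?

Pearle¹ examined the simplest case. A pointer observable $A$ has two eigenvalues $a,b$, and the off-diagonal density matrix elements decay as $e^{-\lambda t(a-b)^2/2}$. He exhibited one model in which each statevector approaches an eigenstate, and another in which only phases change. That density matrix evolution therefore says nothing about whether collapse occurs.

I shall show that this conclusion holds for arbitrary bounded Lindblad dynamics with up to three conserved alternatives, and fails with four. Replace Pearle's Lindblad operator $\sqrt\lambda A$ by

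$$L=\sqrt\lambda\,(A+i\kappa A^2),\tag{1.1}$$

where $A\ge0$ is bounded and $\kappa\ne0$ is real and as small as one likes. Then in *every* statevector model the distribution of $A$ contracts to at most three points, even if it was initially continuous.

The smallest number of surviving alternatives which a density matrix evolution can enforce is as follows.

| Models allowed | Collapse can be forced down to |
|---|---|
| all | three alternatives, and no fewer |
| those with continuous paths | two alternatives, and no fewer |
| those with fixed noise | one alternative |

Two bodies of earlier work come closest. The first asks when decoherence can be produced by random unitary evolution. Kümmerer and Maassen² characterized the semigroups generated by classical noise. Dephasing channels on two or three levels are always random unitary, while those on four need not be.³ Fagnola, Gough, Nurdin and Viola⁴ identified the obstruction to diffusive classical noise. These results admit or exclude one special kind of model. They do not say what all the remaining models must do, and their positive part does not cover alternatives with arbitrary internal dissipation.

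The second takes a *given* model and proves that it selects one alternative, provided its record distinguishes the alternatives.⁵ The most complete results I know are the exponential selection theorem of Benoist, Greggio and Pellegrini⁶ and Schmolke's classification of jump and homodyne trajectories.⁷ Rates of localization or disentanglement have also been optimized within specified families of jump and diffusion equations.⁸ The bounds of section 4 assume no stochastic equation and no condition on a record.

Section 2 defines the models. Section 3 constructs those which avoid collapse. Section 4 finds the slowest possible collapse and treats Eq. (1.1). Section 5 deals with fixed noise. Section 6 shows that, in finite dimension, collapse is either avoidable altogether from some initial state or forced at an exponential rate.

## 2 Statevector Models

The Hilbert space is separable, and the density matrix obeys

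$$\frac{d\rho}{dt}=\mathcal L\rho=-i[H,\rho]+\sum_{k=1}^r\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big),\tag{2.1}$$

with $H$ and the $L_k$ bounded. Put $T_t=e^{t\mathcal L}$.

By *alternatives* I mean mutually orthogonal projectors $\Pi_1,\dots,\Pi_n$ which commute with $H$ and every $L_k$. They may have any rank, and need not sum to $1$ unless this is stated.

A *model* is a random process $P_t=|\psi_t\rangle\langle\psi_t|$ of normalized pure states, starting at a given $\psi_0$, such that

$$\mathbb E[P_t\mid\mathcal F_s]=T_{t-s}P_s\qquad(s\le t).\tag{2.2}$$

Here $\mathcal F_s$ is the past up to time $s$, including that of the statevector. So Eq. (2.1) is required to govern each subensemble selected by its past.

Every Markovian statevector law which reproduces (2.1) from every initial state is a model.⁹ So is the conditioned state under any efficient monitoring of the environment, with arbitrary adaptation to the record. A model is *continuous* if its paths $t\mapsto P_t$ are.

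Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $C$ for unimportant constants. Eq. (2.2) gives

$$\mathbb E\|P_t-P_s\|_2^2=2-2\,\mathbb E\,{\rm Tr}(P_sT_{t-s}P_s)\le C(t-s).\tag{2.3}$$

The martingale $e^{-t\mathcal L}P_t$ is thus continuous in mean square, and I always take its right-continuous version.

The *weights* $p_i(t)={\rm Tr}\,\Pi_iP_t$ are bounded martingales, so they converge. Alternative $i$ *survives* if $p_i(\infty)>0$. For a complete set of alternatives, True Collapse means that exactly one survives. The martingale property then gives the Born rule.

The following lemma builds models from discrete approximations.

**Lemma 1.** *For each $m$, let $P^{(m)}$ be a pure-state process satisfying (2.2) at the multiples of $2^{-m}$ in $[0,m]$. Suppose the initial states converge. Then a subsequence converges in law, jointly at all dyadic times, to a model.*

For fixed dyadic $t$, the means $T_tP_0^{(m)}$ converge in trace norm. Given $\epsilon>0$, we can therefore choose finite-rank projectors $E_j$ with

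$$\mathbb E\,{\rm Tr}(1-E_j)P_t^{(m)}\le\epsilon4^{-j}\quad\text{for all }m.$$

With probability at least $1-\epsilon$, the state lies in the compact set where ${\rm Tr}(1-E_j)P\le2^{-j}$ for every $j\ge1$. The laws are thus tight,¹⁰ and a subsequence converges jointly at all dyadic times.

In the process's own filtration, (2.2) says that

$$\mathbb E\big[f(P_{s_1},\dots,P_{s_l})(P_t-T_{t-s}P_s)\big]=0$$

for bounded continuous $f$ and $s_1,\dots,s_l\le s$. This identity passes to the limit. Eq. (2.3) extends the limit process, and the identity, to all real times. The lemma follows.

## 3.1 Three Alternatives Need Never Be Decided

*A threefold cord is not quickly broken.*
Ecclesiastes 4:12

**Theorem 1.** *Take any equation (2.1) and any initial state.*

*(a) If three alternatives sum to $1$, there is a model in which their weights are constant.*

*(b) If two alternatives sum to $1$, there is a continuous model in which their weights are constant.*

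For (a), put $X=\Pi_1+i\Pi_2$. Its expectation value determines all three weights. I claim that any density matrix $\rho$ is a countable mixture of pure states, each having $\langle X\rangle=x\equiv{\rm Tr}\,X\rho$.

Suppose first that $\rho$ has finite rank. On its range, $Y=\sqrt\rho\,(X-x)\sqrt\rho$ is traceless. A traceless matrix has zero diagonal in some orthonormal basis.¹¹ Indeed, its numerical range is convex and so contains $0$. We pick a unit vector with zero expectation and repeat on the orthogonal complement. If $e_l$ is this basis, the vectors $\sqrt\rho\,e_l$ give the required mixture.

For infinite rank, write $\rho=\sum_j\lambda_j|j\rangle\langle j|$ and $x_j=\langle j|X|j\rangle-x$, so that $\sum_j\lambda_jx_j=0$. The mean of a distribution in the plane lies in the convex hull of any set carrying it. We can therefore remove a nonzero, finitely supported set of weights $\lambda_j'\le\lambda_j$ with $\sum_j\lambda'_jx_j=0$.

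Do this repeatedly, each time removing at least half the supremum of the removable masses. Nothing remains in the limit: a nonzero remainder would contain a removable piece which had been available at every step, whereas the removed masses tend to zero. Applying the finite-rank argument to each removed piece proves the claim.

Now evolve $P_0$ by $T_\delta$, with $\delta=2^{-m}$, and choose a pure state at random from this mixture. Repeat. Neither operation changes $\langle X\rangle$, and (2.2) holds on the grid. Lemma 1 gives (a).

## 3.2 Two Alternatives Without Jumps

For (b), consider the standard purity-preserving diffusion¹²

$$dP=\mathcal LP\,dt+\sum_k\big[e^{i\theta_k}(L_k-\langle L_k\rangle)P+{\rm h.c.}\big]dW_k,\tag{3.1}$$

with independent Wiener processes $W_k$. It satisfies (2.2) for any constant phases, and

$$dp_1=2\sum_k{\rm Re}\big[e^{i\theta_k}c_k(P)\big]dW_k,\qquad c_k(P)={\rm Tr}\,\Pi_1(L_k-\langle L_k\rangle)P.\tag{3.2}$$

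At each multiple of $\delta=2^{-m}$, reset $\theta_k$ so that $e^{i\theta_k}c_k(P)$ is imaginary, taking $\theta_k=0$ if $c_k=0$. The functions $c_k$ are Lipschitz, so Eqs. (2.3) and (3.2) give

$$\mathbb E\,[p_1(t)-p_1(0)]^2\le Ct\delta.\tag{3.3}$$

The coefficients in (3.1) are bounded. Hence $\mathbb E\|P_t-P_s\|_2^4\le C|t-s|^2$ for $|t-s|\le1$, uniformly in $\delta$. The limit supplied by Lemma 1 inherits this bound, so Kolmogorov's criterion gives it continuous paths. By (3.3) its weights are constant. This completes the proof of Theorem 1.

If more alternatives are initially present, sort them into three groups of positive weight and freeze the group weights. Each group then contains a survivor. So no equation (2.1) can force the number of survivors below three, or below two for continuous models.

## 4.1 A Bound Which No Model Escapes

*Though the mills of God grind slowly, yet they grind exceeding small.*
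Henry Wadsworth Longfellow

Fix $n\ge2$ alternatives, and let $\mathcal K$ be the sum of their ranges. For any vector $f$, define¹³

$$G(f)=n\Big(\prod_{i=1}^n\|\Pi_if\|^2\Big)^{1/n}.\tag{4.1}$$

All $n$ alternatives survive precisely when $G(\psi_t)$ has a nonzero limit. The geometric mean is concave, so $G(\psi_t)$ is a supermartingale in every model.

On $\mathcal K$, put $D(f)=\|f\|^2-G(f)\ge0$. Call a unit vector $\phi$ *balanced* if all its weights are $1/n$, or equivalently if $G(\phi)=1$. For balanced $\phi$ and $g\in\mathcal K$ orthogonal to $\phi$, expansion of the geometric mean gives

$$D(\phi+g)=q_\phi(g)+O(\|g\|^3),\qquad q_\phi(g)=2n\sum_i\big({\rm Re}\langle\phi|\Pi_i|g\rangle\big)^2.\tag{4.2}$$

The error bound depends only on $n$. Define

$$d_\phi(g)=\inf_{a\in\mathbb C}D(a\phi+g),\qquad d^{\,\rm c}_\phi(g)=\min_\theta q_\phi(e^{i\theta}g).\tag{4.3}$$

As $a=|a|e^{-i\theta}$ tends to infinity, $D(a\phi+g)$ tends to $q_\phi(e^{i\theta}g)$, uniformly for bounded $g$. So the infimum in (4.3) is the minimum of a continuous function on the plane completed by a circle at infinity.

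**Lemma 2.** *Let $\gamma\ge0$. Suppose that for each balanced $\phi$ there is a Hermitian operator $B_\phi$ on $\mathcal K$, with norm bounded independently of $\phi$, such that*

$$B_\phi\phi=0,\qquad\langle g|B_\phi|g\rangle\le d_\phi(g)\ \ (g\perp\phi),\qquad\sum_k\langle L_k\phi|B_\phi|L_k\phi\rangle\ge\gamma.\tag{4.4}$$

*Then every model obeys $\mathbb EG(\psi_t)\le e^{-\gamma t}G(\psi_0)$. If (4.4) holds with $d^{\,\rm c}_\phi$ in place of $d_\phi$, every continuous model obeys this bound.*

**Arbitrary models.** Condition on the past at some time. Let $\psi$ be the present state and $\chi$ the random state a time $\delta$ later. If a weight of $\psi$ is zero it stays zero, and $G(\chi)=0$. Otherwise set

$$R=\sum_i(np_i)^{-1/2}\Pi_i,\qquad\phi=R\psi.\tag{4.5}$$

Then $\phi$ is balanced and $G(R\chi)=G(\chi)/G(\psi)$. The first two conditions in (4.4) imply $\langle f|B_\phi|f\rangle\le D(f)$ for all $f\in\mathcal K$. Therefore

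$$G(\chi)\le G(\psi)\,\langle R\chi|1-B_\phi|R\chi\rangle.\tag{4.6}$$

The right side is linear in $|\chi\rangle\langle\chi|$, so its average is the same in every model. Since $R$ commutes with $H$ and the $L_k$, Eq. (2.2) gives

$$\mathbb E\,|R\chi\rangle\langle R\chi|=T_\delta|\phi\rangle\langle\phi|.$$

Expand this in $\delta$. Because $B_\phi\phi=0$, the only first-order terms which contribute to the trace against $B_\phi$ are $L_k|\phi\rangle\langle\phi|L_k^\dagger$. Thus

$$\mathbb EG(\chi)\le(1-\gamma\delta+C\delta^2)\,G(\psi),\tag{4.7}$$

with $C$ independent of $\psi$. This holds for *any* pure-state decomposition of $T_\delta|\psi\rangle\langle\psi|$. Iterating and letting $\delta\to0$ proves the first assertion.

**Continuous models.** Fix $\eta>0$ and suppose all $n$ weights of $\psi$ are at least $\eta$. Let $s$ be the Hilbert–Schmidt distance between the projectors on $\chi$ and $\psi$.

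Under the weaker hypothesis, (4.6) still holds after adding $C_\eta s^3$ to its right side. For small $s$ this follows from (4.2), since $R\chi=a\phi+g$ with $|a|\ge1/2$ and $\|g\|\le C_\eta s$. For $s$ bounded away from zero, it follows because both sides of (4.6) are bounded.

Divide $[0,t]$ into steps of length $\delta$, and let $s_j$ be the distance moved in step $j$. Apply the corrected estimate until the first grid time at which some weight is below $\eta$. At that time $G\le n\eta^{1/n}$. By the supermartingale property, such paths contribute at most $n\eta^{1/n}$ to the final average. Hence

$$\mathbb EG(\psi_t)\le(1-\gamma\delta+C\delta^2)^{t/\delta}G(\psi_0)+C_{\eta,t}\,\mathbb E\sum_js_j^3+n\eta^{1/n}.\tag{4.8}$$

On this grid, $P$ is a bounded martingale plus predictable increments of size $O(\delta)$. Burkholder's inequality bounds $\sum_js_j^2$ in mean square, uniformly in $\delta$. Continuity and bounded convergence make $\max_js_j$ tend to zero in mean square. By Cauchy–Schwarz, $\mathbb E\sum_js_j^3\to0$. Letting $\delta\to0$ and then $\eta\to0$ finishes the proof.

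## 4.2 The Slowest Collapse

Now suppose the noise is pure dephasing on the chosen alternatives:

$$L_k\Pi_i=z_{ki}\Pi_i.\tag{4.9}$$

The hamiltonian within each alternative remains arbitrary.

Let ${\rm Av}$ denote the average over $i=1,\dots,n$, and let $V$ be the space of $w\in\mathbb C^n$ with ${\rm Av}\,w_i=0$. For $w\in V$, write $\hat w=\sum_iw_i\Pi_i$. At $g=\hat w\phi$, the quantities (4.3) become

$$d(w)=\inf_{c\in\mathbb C}\Big[{\rm Av}|w_i-c|^2-\prod_i|w_i-c|^{2/n}\Big],\tag{4.10}$$

$$d^{\,\rm c}(w)=2\min_\theta{\rm Av}\big({\rm Re}\,e^{i\theta}w_i\big)^2={\rm Av}|w_i|^2-\big|{\rm Av}\,w_i^2\big|.\tag{4.11}$$

The bracket in (4.10) vanishes exactly when all the $w_i$ are equidistant from $c$. Its limit at infinity vanishes in some direction exactly when they are collinear. So **$d(w)=0$ if and only if the $w_i$ lie on a circle or a line**, while **$d^{\,\rm c}(w)=0$ if and only if they lie on a line**.

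Let $y_k\in V$ have components $z_{ki}-{\rm Av}\,z_{ki}$, and put $\Gamma=\sum_ky_ky_k^\dagger$. Define

$$\gamma=\min\Big\{\sum_md(w_m):\ \sum_mw_mw_m^\dagger=\Gamma\Big\},\tag{4.12}$$

where the families $w_m\in V$ are finite. Define $\gamma^{\rm c}$ likewise, using $d^{\,\rm c}$. With one Lindblad operator every $w_m$ is a multiple of $y_1$, so $\gamma=d(y_1)$ and $\gamma^{\rm c}=d^{\,\rm c}(y_1)$.

**Theorem 2.** *Under (4.9), for every initial state and every $t$,*

$$\max_{\rm models}\mathbb EG(\psi_t)=e^{-\gamma t}G(\psi_0),\qquad\max_{\rm continuous\ models}\mathbb EG(\psi_t)=e^{-\gamma^{\rm c}t}G(\psi_0).\tag{4.13}$$

*In each class, one model attains the maximum at all times.*

*The upper bounds are stable. Given the $z_{ki}$ and $\epsilon>0$, there is an $\eta>0$ such that they hold with rates $\gamma-\epsilon$ and $\gamma^{\rm c}-\epsilon$ for any equation and alternatives satisfying*

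$$\sum_k\|(L_k-z_{ki})\Pi_i\|^2\le\eta^2\quad\text{for all }i.\tag{4.14}$$

**The upper bounds.** Regard (4.12) as a function of the positive matrix $\Gamma$ on $V$. The set of pairs $(ww^\dagger,d(w))$ with $w^\dagger w=1$ is compact, and so is its convex hull. Hence the minimum exists, and the function is convex, homogeneous and lower semicontinuous. Such a function is the supremum of the linear functions below it.

There is consequently a Hermitian form $b$ on $V$ with

$$b(w)<d(w)\quad(w\ne0),\qquad\sum_kb(y_k)\ge\gamma-\epsilon/2.\tag{4.15}$$

Strictness is arranged by subtracting a small multiple of ${\rm Av}|w_i|^2$.

Given balanced $\phi$, any $g\perp\phi$ in $\mathcal K$ is uniquely $g=\hat w\phi+v$, with $w\in V$ and $v$ orthogonal to every $\Pi_i\phi$. Define $B_\phi$ by

$$B_\phi\phi=0,\qquad\langle g|B_\phi|g\rangle=b(w)-M\|v\|^2.\tag{4.16}$$

To choose $M$, note that

$$\|\Pi_i(a\phi+g)\|^2=|a+w_i|^2/n+\|\Pi_iv\|^2.$$

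So $d_\phi(g)$ is a continuous function of the finitely many numbers $w_i$ and $\|\Pi_iv\|$, and it is the same function for every $\phi$. On the compact set ${\rm Av}|w_i|^2+\|v\|^2=1$ of these numbers, $d_\phi(g)-b(w)$ is positive at $v=0$, and hence for small $\|v\|$. A large $M$ takes care of the rest of the set. By homogeneity, the middle condition of (4.4) holds for all $g$.

The resulting bound on $\|B_\phi\|$ depends only on the $z_{ki}$ and $\epsilon$. Under (4.9), the last sum in (4.4) equals $\sum_kb(y_k)$. Under (4.14) it differs from this by $O(\eta)$. Lemma 2 now gives the stable bound, and letting $\epsilon\to0$ gives the upper bound in (4.13). The argument for $d^{\,\rm c}$ is identical.

**Attainment.** Take a minimizing family in (4.12). After appending zero vectors if necessary, we have $w_m=\sum_ku_{mk}y_k$ for an isometry $u$. Form the operators

$$J_m=\sum_ku_{mk}(L_k-{\rm Av}\,z_{ki}).$$

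If the minimum defining $d(w_m)$ occurs at a finite $c_m$, replace $J_m$ by $J_m-c_m$ and call $m$ a jump index. Otherwise multiply $J_m$ by the minimizing phase in (4.11) and call $m$ a diffusion index.

Isometric mixing, shifts and phases leave (2.1) unchanged after the usual adjustment of $H$ to some $H'$, which still commutes with the $\Pi_i$. Consider the linear equation¹²

$$d\tilde\psi=-iH'\tilde\psi\,dt+\sum_{\rm jump}\Big[(J_m-1)dN_m+\tfrac12(1-J_m^\dagger J_m)dt\Big]\tilde\psi+\sum_{\rm diff}\Big[J_mdW_m-\tfrac12J_m^\dagger J_mdt\Big]\tilde\psi.\tag{4.17}$$

Under a reference probability, the $N_m$ are unit-rate Poisson processes and the $W_m$ are Wiener processes, all independent. Weighting this probability by $\|\tilde\psi_t\|^2$ and normalizing $\tilde\psi_t$ gives a model.

Let $j_{mi}$ be the eigenvalue of $J_m$ on $\Pi_i$, and $x_{mi}={\rm Re}\,j_{mi}$. Then

$$\|\Pi_i\tilde\psi_t\|^2=p_i(0)\prod_{\rm jump}|j_{mi}|^{2N_m(t)}e^{(1-|j_{mi}|^2)t}\prod_{\rm diff}e^{2x_{mi}W_m(t)-2x_{mi}^2t}.\tag{4.18}$$

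Since $G$ is homogeneous of degree two, the physical average of $G(\psi_t)$ is the reference average of $G(\tilde\psi_t)$. A jump index contributes the factor

$$\exp\Big[t\prod_i|j_{mi}|^{2/n}-t\,{\rm Av}|j_{mi}|^2\Big].$$

A diffusion index has ${\rm Av}\,x_{mi}=0$, and contributes $\exp[-2t\,{\rm Av}\,x_{mi}^2]$. Either factor equals $e^{-td(w_m)}$, so the bound is attained. For $\gamma^{\rm c}$, make every index a diffusion index. This proves Theorem 2.

**Which alternatives can survive.** If $\gamma=0$, the factors in (4.18) are independent of $i$. The ratios of the $n$ weights are then frozen, and their sum is a bounded martingale. So *initially occupied alternatives can survive together with positive probability if and only if $\gamma=0$*. For continuous models the condition is $\gamma^{\rm c}=0$.

If $\gamma>0$, the maximal inequality for supermartingales says by when an alternative must have been suppressed. In every model,

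$${\rm Prob}\{\text{all }n\text{ weights exceed }p\text{ at some time after }t\}\le\frac{G(\psi_0)}{np}\,e^{-\gamma t}.\tag{4.19}$$

**An example.** Couple two spins to a common bath through

$$L=\tfrac12(\alpha+i\beta)\sigma_z^{(1)}+\tfrac12(\alpha-i\beta)\sigma_z^{(2)},\qquad\alpha\ge\beta>0.$$

The eigenvalues are $\pm\alpha$ and $\pm i\beta$. The bracket in (4.10) is

$$\tfrac12(\alpha^2+\beta^2)+|c|^2-\big|(c^2-\alpha^2)(c^2+\beta^2)\big|^{1/2}.$$

By the triangle inequality, the square root is at most $|c|^2+\max\{\alpha\beta,\tfrac12(\alpha^2-\beta^2)\}$. The two values in the maximum are reached at $c=0$ and as $c\to i\infty$, respectively. Therefore

$$\gamma=\min\big\{\tfrac12(\alpha-\beta)^2,\ \beta^2\big\},\qquad\gamma^{\rm c}=\beta^2.\tag{4.20}$$

Unless $\alpha=\beta$, every model eliminates one of the four spin configurations. The slowest model must jump when $\alpha/\beta<1+\sqrt2$, and may diffuse otherwise.

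## 4.3 Forced Localization

*Do not disturb my circles.*
Attributed to Archimedes

The stability in Theorem 2 lets us treat continuous spectra. Suppose there is one Lindblad operator $L$, which is normal and commutes with $H$. Let $\mu_t$ be its spectral distribution in the state $\psi_t$.

**Theorem 3.** *In every model, with probability one, $\mu_t$ converges weakly to a measure supported on a single circle or line. In a continuous model the limit is supported on a single line.*

The integral of each continuous function against $\mu_t$ is a bounded martingale. Using a countable dense set of functions on the compact spectrum, we obtain an almost sure weak limit $\mu_\infty$. A monotone class argument gives $\mu_t(S)=\mathbb E[\mu_\infty(S)\mid\mathcal F_t]$ for each Borel set $S$. Hence $\mu_t(S)\to\mu_\infty(S)$ almost surely.

Take four points $z_i$ lying on no circle or line, so that $\gamma>0$. Choose disjoint open discs $U_i$ about them, small enough that the corresponding spectral projectors satisfy (4.14) with $\epsilon=\gamma/2$. Theorem 2 gives

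$$\prod_{i=1}^4\mu_\infty(U_i)=0\quad\text{almost surely.}$$

Countably many products $U_1\times\dots\times U_4$ cover all such quadruples. So, almost surely, every four points of the support lie on a circle or line. Three distinct points determine that circle or line, which must then contain the whole support. For continuous models, use noncollinear triples and $\gamma^{\rm c}$. This proves Theorem 3.

Now return to Eq. (1.1), with $H$ commuting with $A$. Apart from the factor $\sqrt\lambda$, the spectrum of $L$ lies on the half parabola $y=\kappa x^2$, $x\ge0$. A line meets it at most twice. A circle $x^2+y^2+c_1x+c_2y+c_0=0$ meets it where

$$\kappa^2x^4+(1+c_2\kappa)x^2+c_1x+c_0=0.$$

The four roots sum to zero, so they cannot all be distinct and nonnegative.

**Corollary.** *For Eq. (1.1), every model localizes the distribution of $A$ onto at most three points, and every continuous model onto at most two. If the initial distribution has at least three points in its support, each bound is attained with probability one by a model of its class.*

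The last sentence follows from Theorem 1, applied to a division of the spectrum into three (or two) sets of positive weight.

At $\kappa=0$, Pearle's random-phase model preserves the entire distribution of $A$. At every other $\kappa$, no model preserves more than three points of it.

## 5 Fixed Noise and Complete Collapse

Pearle's True Collapse model and his random-phase model share a further property. In each time interval a linear operator acts on the statevector, and the menu of operators never changes.

Say that a model has *fixed noise* if, for each $\delta>0$, there is a measure $\nu$ on operators with $\int K\rho K^\dagger d\nu=T_\delta\rho$, such that the states at multiples of $\delta$ are distributed according to

$$\psi_{m\delta}\propto K_m\cdots K_1\psi_0,\qquad{\rm Prob}=\|K_m\cdots K_1\psi_0\|^2\,d\nu(K_1)\cdots d\nu(K_m).\tag{5.1}$$

All the models (4.17) have this property.

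Choose $N\ge2$ pairwise coprime positive integers $n_a$, any two of which sum to at least four. Distinct primes will do, as will the pair $1,3$. Divide an orthonormal basis $|1\rangle,|2\rangle,\dots$ of a space of dimension $\sum_an_a$ into consecutive blocks of these sizes. The alternatives $\Pi_a$ are the block projectors. Set

$$L=\sum_jz_j|j\rangle\langle j|,\quad z_j=j+ij^2,\qquad H=h\sum_j{}'\big(|j\rangle\langle j+1|+{\rm h.c.}\big),\tag{5.2}$$

where the primed sum includes only neighbors in the same block.

**Theorem 4.** *There is an $h_0>0$ such that, for $0<|h|<h_0$, every fixed-noise model of (5.2) undergoes True Collapse from every initial state.*

**Choice of time step.** At $h=0$, each basis projector is conserved, and no four $z_j$ lie on a circle or line. By (4.7), with the operators $B_\phi$ of section 4.2, we can fix $\delta>0$ with the following property. If $\phi$ is the equal superposition of any four basis states, then at $h=0$ the state $T_\delta|\phi\rangle\langle\phi|$ is not a mixture of vectors balanced among those four.

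Use this $\delta$ in (5.1). Normalize $\|K\|_2=1$, absorbing the scale into $\nu$. Then $\nu$ is a measure on a compact set, with total mass $\sum_an_a$. Its support consists of block-diagonal matrices, because $\int\|\Pi_bK\Pi_a\|_2^2\,d\nu=0$ for $a\ne b$.

Since $L$ is normal, $\sigma_a=\Pi_a/n_a$ is stationary. It defines a stationary law $Q_a$ for the sequence $K_1,K_2,\dots$, whose densities with respect to $\nu^{\otimes m}$ are

$$f_{a,m}={\rm Tr}\big(K_m\cdots K_1\sigma_aK_1^\dagger\cdots K_m^\dagger\big).$$

**For small $h$ these laws are distinct, whatever $\nu$ is.** Otherwise there are $h_l\to0$, corresponding measures $\nu_l$, and a fixed pair $a\ne b$ with $Q_a=Q_b$. Pass to a weak limit $\nu$. It represents the evolution at $h=0$, so its support consists of diagonal matrices.

The identities $\int(f_{a,m}-f_{b,m})^2d\nu_l^{\otimes m}=0$ pass to the limit. By continuity, $f_{a,m}=f_{b,m}$ throughout the support of $\nu^{\otimes m}$. Put $K_1=\dots=K_m=K$, with $K$ in the support of $\nu$:

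$$\frac1{n_a}\sum_{j\in a}|K_{jj}|^{2m}=\frac1{n_b}\sum_{j\in b}|K_{jj}|^{2m}\qquad(m=1,2,\dots).\tag{5.3}$$

Thus each value of $|K_{jj}|$ occurs with the same relative frequency in the two blocks. This frequency is a multiple of both $1/n_a$ and $1/n_b$, so by coprimality it is $0$ or $1$.

Hence $|K_{jj}|$ is constant over the two blocks. Take $\phi$ on four of their basis states. Every $K\phi$ is then a multiple of a balanced vector, contradicting the choice of $\delta$.

**For $h\ne0$ these laws are ergodic.** For a matrix $X$ within one block,

$${\rm Re\,Tr}\,X^\dagger\mathcal LX=-\tfrac12\sum_{j,k}|z_j-z_k|^2|X_{jk}|^2.$$

If $\mathcal LX=i\omega X$ with $\omega$ real, then $X$ is diagonal and $-i[H,X]=i\omega X$. The commutator has zero diagonal, so both sides vanish. Since $H$ connects the block, $X$ is a multiple of $\Pi_a$.

The semigroup is bounded, so every state in the block approaches $\sigma_a$. Correlations under $Q_a$ between widely separated finite stretches of the record therefore tend to zero, and $Q_a$ is ergodic. Distinct ergodic laws are mutually singular.

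**Collapse.** The record law in (5.1) is $Q=\sum_ap_a(0)Q_a'$, where $Q_a'$ comes from the normalized vector $\Pi_a\psi_0$. We have $Q_a'\le n_aQ_a$, so the $Q_a'$ are mutually singular too.

The weight $p_a(m\delta)$ is the density of $p_a(0)Q_a'$ relative to $Q$, restricted to the first $m$ outcomes. By martingale convergence it tends to the unrestricted density, which is $0$ or $1$. Theorem 4 follows.

So Pearle's pair of models need not exist, even for two alternatives in a four-dimensional space. Theorem 1 still supplies a model without collapse, but that model cannot have fixed noise.

## 6 No Middle Way

Outside pure dephasing I have no formula like (4.12). In finite dimension, however, the same dichotomy persists.

**Theorem 5.** *For any finite-dimensional equation (2.1) and any $n\ge2$ alternatives, exactly one of the following holds.*

*(a) Some model, from some balanced initial state, keeps all $n$ weights constant.*

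*(b) There are $C,\gamma>0$ such that $\mathbb EG(\psi_t)\le Ce^{-\gamma t}G(\psi_0)$ for every model and every initial state.*

Call a pure-state process an *$m$-chain* if it satisfies (2.2) at the multiples of $2^{-m}$ in $[0,m]$. Let $\xi_m\le1$ be the supremum of $\mathbb EG(\psi_m)$ over $m$-chains with balanced initial state.

Every $m$-chain obeys

$$\mathbb EG(\psi_m)\le\xi_mG(\psi_0).\tag{6.1}$$

This is clear if $G(\psi_0)=0$. Otherwise, define $R$ from $\psi_0$ by (4.5). Replace $\psi_t$ by the normalized vector $R\psi_t$, and reweight probabilities by the mean-one martingale $\|R\psi_t\|^2$. Since $R(T_\delta P)R=T_\delta(RPR)$, the result is an $m$-chain with balanced initial state. Its final average of $G$ is $\mathbb EG(\psi_m)/G(\psi_0)$, which proves (6.1).

Suppose some $\xi_m<1$. Conditioned on its past, any model gives an $m$-chain over the next interval of length $m$. Iterating (6.1), and using the supermartingale property at intermediate times, gives (b).

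Suppose instead that every $\xi_m=1$. Choose $m$-chains with balanced initial states and $\mathbb EG(\psi_m)\ge1-1/m$. The same inequality holds at all earlier grid times. In finite dimension the initial states have a convergent subsequence, so Lemma 1 gives a model with $\mathbb EG(\psi_t)=1$ for all $t$. Its state is always balanced, which is (a). The two cases plainly exclude each other.

These results do not say that entanglement with an environment makes events. They assume that the system has a statevector of its own, and that the alternatives are conserved. Nor can one read collapse from a single nearly diagonal density matrix, since a diagonal density matrix is also a mixture of uncollapsed vectors with random phases. On these points Pearle's objections stand.

What forces collapse is Eq. (2.2): the same law must hold after every past and over every interval. That requirement never obliges a statevector to choose among three alternatives. For suitable laws it obliges the statevector to abandon all but three.

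## References and Remarks

1. P. Pearle, "True Collapse and False Collapse," in *Quantum Classical Correspondence*, edited by D. H. Feng and B. L. Hu (International Press, Cambridge MA 1997), p. 51.

2. B. Kümmerer and H. Maassen, Commun. Math. Phys. **109**, 1 (1987). When $\gamma=0$, the model (4.17) restricted to $\mathcal K$ is of their classical-noise type.

3. L. J. Landau and R. F. Streater, Linear Algebra Appl. **193**, 107 (1993); F. Buscemi, G. Chiribella and G. M. D'Ariano, Phys. Rev. Lett. **95**, 090501 (2005). J. Helm and W. T. Strunz, Phys. Rev. A **80**, 042108 (2009), relate the four-level obstruction to noncoplanarity of four Bloch vectors. This is the single-channel counterpart of the circle condition.

4. F. Fagnola, J. E. Gough, H. I. Nurdin and L. Viola, "Mathematical Models of Markovian Dephasing," arXiv:1811.11784. Their self-adjoint representations correspond to $\gamma^{\rm c}=0$.

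5. M. Bauer, T. Benoist and D. Bernard, Ann. Henri Poincaré **14**, 639 (2013); T. Benoist and C. Pellegrini, arXiv:1306.1430; N. H. Amini, M. Bompais and C. Pellegrini, arXiv:2310.04599; T. Karmstrand, F. Nori and C. Gneiting, arXiv:2608.09639. The phenomenon is also called dissipative freezing: C. Sánchez Muñoz et al., arXiv:1908.11862; J. Tindall, D. Jaksch and C. Sánchez Muñoz, arXiv:2204.06585.

6. T. Benoist, L. Greggio and C. Pellegrini, arXiv:2407.18864. The passage from distinct ergodic record laws to selection, used in section 5, belongs to this line of work. The new step there is that the laws are distinct for every choice of fixed noise.

7. F. Schmolke, "Asymptotic Fate of Continuously Monitored Quantum Systems," arXiv:2506.10873.

8. M. Rigo, F. Mota-Furtado and P. F. O'Mahony, quant-ph/9708011, adjust the noise phase to the state, as is done for the opposite purpose in section 3.2. For entanglement, see S. Vogelsberger and D. Spehner, arXiv:1006.1317; A. Barchielli and M. Gregoratti, arXiv:1202.2041; I. Guevara and C. Viviescas, arXiv:1404.1959.

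9. For the connection between linear ensemble evolution and the absence of signalling, see N. Gisin, Helv. Phys. Acta **62**, 363 (1989), and A. Bassi, D. Dürr and G. Hinrichs, arXiv:1303.4284.

10. This tightness criterion is due to A. S. Holevo and M. E. Shirokov, Theory Probab. Appl. **50**, 86 (2006).

11. See P. A. Fillmore, Amer. Math. Monthly **76**, 167 (1969). Zero-diagonal bases were used to choose quantum measurements by J. Walgate, A. J. Short, L. Hardy and V. Vedral, Phys. Rev. Lett. **85**, 4972 (2000), and by M. Gregoratti and R. F. Werner, J. Mod. Opt. **50**, 915 (2003).

12. A. Barchielli and A. S. Holevo, Stochastic Process. Appl. **58**, 293 (1995). The standard facts used are these. With bounded coefficients, (4.17) has a unique solution, and its squared norm is a martingale. After reweighting by that martingale, the normalized solution satisfies (2.2). In the purely diffusive case it is continuous and obeys an equation of the form (3.1).

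13. This is the analogue, for weights, of the G-concurrence of G. Gour, Phys. Rev. A **71**, 012318 (2005). For $n=2$ it is the square-root Lyapunov function used in reference 6. For the convex-roof duality behind (4.15), see A. Uhlmann, Entropy **12**, 1799 (2010).
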